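\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathbf d}
\newcommand{\ty}{\mathbf t}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}

\title[Non-varying strata in genus one]{The non-varying strata of quadratic
differentials in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all strata of quadratic differentials of genus one in which every
Teichm\"uller curve has the same Lyapunov exponent. They are
$\cQ(a,-1^a)$ and $\cQ(a,1,-1^{a+1})$.

In particular, $\cQ(a,b,-1^{a+b})$ is varying for all $a\ge b\ge2$, as Chen and
M\"oller suspected.

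In most of the varying strata we construct a Teichm\"uller curve with exponent
zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\dd=(d_1\ge\dots\ge d_r)$ be a partition of an integer $P\ge2$ (a
\emph{signature} for short). We write $\cQ[\dd]$ for the stratum
$\cQ(d_1,\dots,d_r,-1^P)$. It parametrises curves $X$ of genus one with a
quadratic differential that has zeros of orders $d_1,\dots,d_r$ and $P$ simple
poles. This stratum is non-empty and connected (\cite{lanneau}).

Over a Teichm\"uller curve in $\cQ[\dd]$, the bundle with fibre $H^1(X,\R)$ has
Lyapunov exponents $\pm L$ for the geodesic flow. We call $L\ge0$ the
\emph{exponent} of the Teichm\"uller curve; it is often denoted by $L^+$. The
stratum is \emph{non-varying} if all its Teichm\"uller curves have the same
exponent, and \emph{varying} otherwise. By \cite{ekz}, one obtains the same
notion from the area Siegel--Veech constant, or from the sum of the exponents of
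the orientation double cover.

For abelian differentials the analogous classification is complete. The
non-varying strata of genus at most five were determined in \cite{cm-abelian} and
\cite{yu-zuo}. By the recent preprint \cite{varying}, all non-hyperelliptic
components of higher genus are varying.

For quadratic differentials of genus one, Chen and M\"oller proved that
\begin{equation}\label{eq:known}
   L=\frac{2}{a+2}\qquad\text{for every Teichm\"uller curve in $\cQ[a]$ or
   $\cQ[a,1]$}
\end{equation}
(\cite[Theorem~8.1]{cm-quadratic}). They showed by an example that $\cQ[4,2]$ is
varying, and they suspected the same of $\cQ[a,b]$ for all $a\ge b>1$. Below we
confirm this and decide the question for any number of zeros.

The exponent of a non-varying stratum can be computed on any family of covers we
like. We therefore look for families that are simple enough to be evaluated by
hand. The simplest ones are covers of the pillowcase that are unramified over one
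corner. That these have vanishing exponents is an observation of Grivaux and
Hubert (\cite{grivaux-hubert}), who also consider covers of other differentials
of genus zero. Formula~\eqref{eq:tails} below is a quantitative form of the
argument by which Chen and M\"oller prove~\eqref{eq:known}.

We use relations between divisor classes that are special to genus one, and we
make no claim about higher genus.

\section{The results}

Repeated entries of a partition are written with exponents.

\begin{theorem}\label{thm:main}
The stratum $\cQ[\dd]$ is non-varying if and only if $\dd=(a)$ or $\dd=(a,1)$ for
some $a$. Every other stratum of genus one contains two square-tiled surfaces
whose Teichm\"uller curves have different exponents.
\end{theorem}

The case of two zeros is the statement expected in \cite{cm-quadratic}.

\begin{corollary}
For all $a\ge b\ge 2$, the stratum $\cQ(a,b,-1^{a+b})$ is varying.
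\end{corollary}

Our second theorem says that one of the two exponents can usually be taken to be
zero. Call a signature \emph{exceptional} if it belongs to the following list:
\begin{itemize}
\item[(E1)] $(a,2)$ with $a\ge3$ odd;
\item[(E2)] $(a,1^k)$ with $1\le a\le4$ and $k\ge\max(7,a+4)$;
\item[(E3)] $(1^4)$, $(1^5)$, $(1^7)$, $(3,1^3)$, $(2^3,1)$, and $(2,1^k)$ with
$2\le k\le6$.
\end{itemize}

\begin{theorem}\label{thm:zero}
Assume that $\dd$ is neither exceptional nor of the form $(a)$ or $(a,1)$. Then
$\cQ[\dd]$ contains a square-tiled surface whose Teichm\"uller curve has exponent
zero.
\end{theorem}

Both theorems are proved in the next section, using four lemmas on permutations
that are postponed to the last one.

\begin{remark}
The list of exceptions is adapted to the proof of Theorem~\ref{thm:main} and is
not minimal. For instance, the proof of Lemma~\ref{lem:dessins} gives exponent
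zero for all signatures $(1^{3j})$.
\end{remark}

\section{The proof}

Let $I(\dd)$ be the smallest closed interval that contains the exponents of all
Teichm\"uller curves generated by square-tiled surfaces in $\cQ[\dd]$. In view
of~\eqref{eq:known}, we have to find two different numbers in $I(\dd)$ whenever
$\dd$ is not of the form $(a)$ or $(a,1)$.

\subsection*{Three formulas for the exponent}
Let $S\in\cQ[\dd]$ be square-tiled, with a marked zero $z$ of order $d$. The
modulus of a cylinder is its height divided by its circumference. A simple closed
curve on a torus is either non-separating or bounds a disc. We consider three
sums of moduli of horizontal cylinders of $S$:
\begin{itemize}
\item $T$ is the sum over all of them;
\item $M$ is the sum over those with non-separating core;
\item $D$ is the sum over those whose core bounds a disc containing $z$.
\end{itemize}
A bar denotes the mean over the finite $\SL$-orbit of $(S,z)$. Set
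$\kappa=\frac1{24}\sum \frac{o(o+4)}{o+2}$, where $o$ runs over the orders of all
zeros and poles. Then
\begin{align}
 L&=\overline M, \label{eq:nonsep}\\
 L&=\frac2{d+2}-12\,\overline D, \label{eq:tails}\\
 L&=\kappa+\overline T. \label{eq:ekz}
\end{align}
The third formula is the Eskin--Kontsevich--Zorich formula (\cite{ekz},
\cite{cm-quadratic}). It also holds in genus zero, with $L=0$.

To derive the other two, pass to a finite cover $C=\mathbf H/\Gamma$ of the
Teichm\"uller curve, where $\Gamma\subset\SL$ is torsion-free. We choose $\Gamma$
so small that the zeros and poles define sections and the family extends to a
stable one over the cusps. If the image of $\Gamma$ has index $\nu$ in
$\mathrm{PSL}_2(\Z)$, then minus the Euler characteristic of $C$ is
$\chi=\nu/6$. By \cite{cm-quadratic},
\[
   L=\frac{2\deg\lambda}{\chi}\qquad\text{and}\qquad
   \deg\psi_z=\frac{\chi}{d+2}.
\]
A cusp of width $w$ accounts for $w$ of the $\nu$ cosets, and there a cylinder of
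modulus $\mu$ gives a node of multiplicity $w\mu$. The standard relations
$12\lambda=\delta_{\mathrm{irr}}$ and
$\psi_z=\lambda+\sum_{J\ni z}\delta_{0;J}$ on $\overline{\mathcal M}_{1,r+P}$
therefore read $12\deg\lambda=\nu\overline M$ and
$\deg\psi_z=\deg\lambda+\nu\overline D$. This gives \eqref{eq:nonsep} and
\eqref{eq:tails}.

Every interval $I(\dd)$ contains a positive number. Indeed, put $r$ vertices on a
non-separating loop in a torus. Attach $d_i$ pendant edges to the $i$-th vertex,
such that each side of the loop receives at least one of the $P$ pendant edges.
Choose integral edge lengths for which the pendant edges on the two sides have
the same total length, and make the complement of the graph a flat cylinder. This
gives a square-tiled surface in $\cQ[\dd]$ with $M>0$.

\subsection*{Covers of the pillowcase}
The pillowcase $(\R^2/\Z^2)/\pm$ has four poles, its \emph{corners}, and one
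horizontal cylinder, of modulus $1/2$. The core of this cylinder cuts it into two
\emph{halves}. A connected cover of degree $m$ branched over the corners is given
by a transitive tuple of permutations with
$\sigma_1\sigma_2\sigma_3\sigma_4=1$ in $S_m$. A cycle of length $e$ gives a
point of order $e-2$ of the pulled back differential. The zeros thus correspond
to the \emph{long} cycles, by which we mean those of length at least three.

A \emph{type} $\ty$ is a quadruple of cycle types realised by a connected cover
of genus one. Consider all connected covers of type $\ty$, with the labels
$1,\dots,4$ assigned to the corners in all ways, and weight each cover by the
inverse order of its automorphism group. The group $\SL$ permutes them. Let
$\ell(\ty)$ be the mean of their exponents. It lies in $I(\dd)$, where $\dd$ is
the signature given by the long cycles.

For a simple closed curve in the base, let $W$ be the sum of the inverse degrees
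of its non-separating lifts. The mean of $W$ over all covers depends only on how
the curve divides the labelled branch points, since two curves giving the same
division differ by a homeomorphism fixing these points. If the curve separates
the points $1,j$ from the other two, we denote this mean by $W_{1j}$.
By~\eqref{eq:nonsep},
\begin{equation}\label{eq:ell}
   \ell(\ty)=\tfrac16\,(W_{12}+W_{13}+W_{14}).
\end{equation}
If there is at most one branch point on one side of a curve, all its lifts bound
discs and $W=0$. In particular, $\ell(\ty)=0$ if $\sigma_4=1$.
Lemma~\ref{lem:dessins} provides such a type for each signature of
Theorem~\ref{thm:zero}. This proves Theorem~\ref{thm:zero}, and
Theorem~\ref{thm:main} for all non-exceptional signatures.

\subsection*{Three rules}
Let $\ty$ be a type of degree $m$ and signature $\dd$.

\smallskip
(A) \emph{If, in some cover of type $\ty$, a zero of order $d$ lies in a disc
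bounded by a horizontal core, then $\ell(\ty)<2/(d+2)$.}

\smallskip\noindent
Indeed, by~\eqref{eq:tails} all the exponents in the mean are at most $2/(d+2)$,
and one of them is smaller.

\smallskip
(B) \emph{The number $\frac23\ell(\ty)$ lies in $I(\dd\cup(1^m))$.}

\smallskip\noindent
To see this, take the orbit of a square-tiled sphere in $\cQ(1,-1^5)$. It has
$\overline T=5/9$ by~\eqref{eq:ekz}. Choose an ordered quadruple among the five
poles in all ways, and take all connected covers of type $\ty$ branched there.
The zero of the sphere lifts to $m$ further simple zeros. By the Gauss--Bonnet
theorem, the core of a cylinder on the sphere has exactly two poles on the side
away from the zero. With probability $3/5$ both are branch points, and then the
mean of $W$ is $2\ell(\ty)$ by~\eqref{eq:ell}. Otherwise $W=0$. The mean of $M$
is therefore $\frac59\cdot\frac35\cdot2\ell(\ty)=\frac23\ell(\ty)$.

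\smallskip
(C) \emph{If $\sigma_4$ is a transposition, then $\frac12\ell(\ty)$ lies in
$I(\dd\cup(2))$.}

\smallskip\noindent
More generally, consider covers of the pillowcase with given cycle types over the
corners and with $s$ further simple branch points. Each of these gives a zero of
order two. Let the $s$ points run over all tuples of distinct non-corner points
coming from $\frac1R\Z^2$. The resulting set of square-tiled surfaces is
$\SL$-invariant. The branch points cut the horizontal cylinder into $s+1$ strips,
and the mean modulus of each strip tends to $1/(2s+2)$ as $R\to\infty$. Hence the
interval $I$ of the stratum contains
\begin{equation}\label{eq:strips}
   \frac1{6(s+1)}\sum(\text{mean of }W),
\end{equation}
where the sum runs over the three pairings of the corners and the $s+1$ strips.
To obtain (C), move the fourth branch point off its corner, so that $s=1$. For
each pairing, one strip contributes the corresponding $W_{1j}$ and the other
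contributes zero.

\subsection*{The exceptional signatures}
The signatures (E1) are dealt with in Lemma~\ref{lem:odd}.

Call two permutations in $S_m$ a \emph{pair of genus $g$} if their product is an
$m$-cycle and they have $m+1-2g$ cycles together. Take a pair
$\sigma_1,\sigma_2$ of genus one and a pair $\sigma_3,\sigma_4$ of genus zero,
conjugated so that the two products are inverse to each other. They define a
cover of genus one in which the half with the corners $3,4$ lifts to a disc. By
Lemma~\ref{lem:pairs}, there is thus a type of signature $(a,1)$ in every degree
$m\ge a+2$ with $(a,m)\ne(1,4)$. From \eqref{eq:known} and (B) we get
\begin{equation}\label{eq:value}
   \frac4{3(a+2)}\in I(a,1^k)\qquad\text{for $k\ge a+3$ and $(a,k)\ne(1,5)$.}
\end{equation}

Now let $(a,1^k)$ be as in (E2), and set $m=k-2\ge\max(5,a+2)$. By the same
lemma, we may combine a pair of genus one with long cycles $3,3$ and a pair of
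genus zero with the single long cycle $a+2$. The resulting type has signature
$(a,1,1)$, and $\ell<2/(a+2)$ by (A). So (B) gives a number in $I(a,1^k)$ that is
smaller than the one in~\eqref{eq:value}.

For (E3) we need the values of Lemma~\ref{lem:table} and the following types:
\[
\begin{array}{c|l|c|l}
 &\text{cycle types}&\text{signature}&\\ \hline
 \ty_1&(3),\ (3),\ (2,1),\ (2,1)&(1^2)&\ell=2/3\\
 \ty_2&(4),\ (2,2),\ (2,2),\ (2,1^2)&(2)&\ell=1/2\\
 \ty_3&(3,1),\ (3,1),\ (2,2),\ (3,1)&(1^3)&\ell<2/3\\
 \ty_4&(3,2),\ (3,2),\ (3,2),\ (2,1^3)&(1^3)&\ell<2/3\\
 \ty_5&(3,3),\ (2,2,2),\ (3,3),\ (2,1^4)&(1^4)&\ell<2/3\\
 \ty_6&(4,1),\ (3,2),\ (4,1),\ (2,1^3)&(2,2,1)&\ell<1/2
\end{array}
\]
All but $\ty_3$ consist of a pair of genus one followed by a pair of genus zero.
These pairs exist by the theorem quoted in the proof of Lemma~\ref{lem:pairs},
and the last column follows from \eqref{eq:known} and (A). For $\ty_3$, take
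$\sigma_1=\sigma_2=(1\,2\,3)$ and $\sigma_3=(1\,2)(3\,4)$; then $\sigma_4$ is a
$3$-cycle. The sheets $1,2,3$ over the half with the corners $1,2$ form a
one-holed torus. Its complement is a disc containing the third zero, so (A)
applies again.

We can now list two different elements of $I(\dd)$ for nine of the ten signatures
(E3).
\[
\begin{array}{c|ll|ll}
 \dd&\multicolumn{2}{c|}{\text{first element}}&
     \multicolumn{2}{c}{\text{second element}}\\ \hline
 (1^4)&8/15&\text{Lemma~\ref{lem:table}}&2/3&\text{see below}\\
 (1^5)&1/3&\text{Lemma~\ref{lem:table}}&4/9&\eqref{eq:value}\\
 (1^7)&4/9&\eqref{eq:value}&<4/9&\text{(B) for }\ty_3\\
 (2,1^2)&5/12&\text{Lemma~\ref{lem:table}}&1/3&\text{(C) for }\ty_1\\
 (2,1^3)&3/8&\text{Lemma~\ref{lem:table}}&<1/3&\text{(C) for }\ty_4\\
 (2,1^4)&1/3&\text{(B) for }\ty_2&<1/3&\text{(C) for }\ty_5\\
 (2,1^5)&1/3&\eqref{eq:value}&1/6&\text{(C) for Lemma~\ref{lem:table}(b)}\\
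 (2,1^6)&1/3&\eqref{eq:value}&5/18&\text{(B) for Lemma~\ref{lem:table}(c)}\\
 (3,1^3)&8/25&\text{Lemma~\ref{lem:table}}&4/15&\text{Lemma~\ref{lem:table}}
\end{array}
\]
The value $2/3$ in the first row comes from an unramified double cover of a
square-tiled surface in $\cQ[1,1]$. Such a cover induces an isomorphism on
$H^1(\,\cdot\,,\R)$ and so does not change the exponent.

Finally let $\dd=(2^3,1)$. Rule (C) for $\ty_6$ gives an element of $I(\dd)$
below $1/4$. On the other hand, apply~\eqref{eq:strips} in degree three, with the
cycle types $(3)$, $(2,1)$, $(1^3)$, $(1^3)$ over the corners and $s=3$. These
covers correspond to the $54$ quadruples of transpositions in $S_3$ whose product
is a $3$-cycle.

Let $V_j$ be the mean of $W$ for a curve with $j$ simple branch points on the
side away from the triple point. The side with the triple point has connected
preimage, and $V_0=V_1=V_4=0$. For $j=2$ there are non-separating lifts exactly
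if the two transpositions agree, which happens in $18$ cases, and then $W=2$. For
$j=3$ there are non-separating lifts exactly if the three transpositions are not
all equal, which happens in $48$ cases, and then $W=3/2$. So $V_2=2/3$ and
$V_3=4/3$. For each pairing of the corners, the four strips have $j=0,1,2,3$ or
$j=1,2,3,4$. Thus \eqref{eq:strips} equals $3\cdot2/24=1/4$.

This completes the proof of Theorem~\ref{thm:main}, subject to the lemmas below.

\section{Four combinatorial lemmas}

The first two lemmas construct the covers used above. The other two compute mean
exponents.

\begin{lemma}\label{lem:pairs}
The following pairs exist in $S_m$:
\begin{enumerate}
\item a pair of genus zero without long cycles, and one whose only long cycle has
any given length $e$ with $3\le e\le m$;
\item a pair of genus one whose long cycles have the lengths $a+2$ and $3$, if
$a\ge1$, $m\ge a+2$ and $(a,m)\ne(1,4)$;
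\item a pair of genus one whose only long cycle has length $b+2\le m$, if
$b\ge3$, or if $b=2$ and $m$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two partitions of $m$ with together $m+1-2g$ parts, $g\in\Z_{\ge0}$, are the
cycle types of a pair of genus $g$ (\cite[Proposition~5.2]{eks}).

Put the prescribed long parts into different partitions and fill up with as many
twos as possible. Splitting twos into ones raises the number of parts one at a
time, eventually to at least the required number. So it suffices to see that the
initial number of parts is not too large. This is clear in (1).

In (2), the initial number is
$2+\lceil\frac{m-a-2}2\rceil+\lceil\frac{m-3}2\rceil$. This is at most $m-1$
unless $a=1$ and $m$ is even. In that case $m\ge6$, and we take
$(3,3,2^{m/2-3})$ and $(2^{m/2})$ instead. In (3), the initial number is
$1+\lceil\frac{m-b-2}2\rceil+\lceil\frac m2\rceil\le m-1$.
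\end{proof}

A \emph{dessin} is a connected cover of genus one of the sphere that is branched
over at most three points. Equivalently, it is a transitive pair $x,y\in S_m$
such that $x$, $y$ and $yx$ have $m$ cycles together. (In a product, the right
factor acts first.) Its signature is given by the long cycles of these three
permutations.

\begin{lemma}\label{lem:dessins}
Each signature as in Theorem~\ref{thm:zero} is the signature of a dessin.
\end{lemma}

\begin{proof}
We use two operations on dessins and a table.

\emph{Growth.} The preimage of a circle through the three branch points is a
triangulation of the torus, possibly with multiple edges, whose vertices are
properly three-coloured. Conversely, every such triangulation is a dessin. A
cycle of length $e$ is a vertex of valence $2e$, and we call $e$ its
\emph{index}. To \emph{insert along an edge $uv$} means to slit the edge open and
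to fill the slit with two triangles having a new common vertex. This raises the
indices of $u$ and $v$ by one. The new vertex has index one and is adjacent to
both.

Suppose that a vertex $u$ has a neighbour $p$ of index one. Insert along $up$,
then along the edge from $u$ to the new vertex, and so on, $t\ge1$ times in all.
The index of $u$ rises by $t$, and all other vertices involved end up with index
at most two. We call this \emph{growing $u$ by $t$}. Afterwards there is a vertex
of index two with a neighbour of index one. Growing this vertex by $d$ adjoins an
entry $d$ to the signature, and this can be repeated. So once we have grown some
vertex, we can adjoin any further entries.

\emph{Union.} View a dessin as a bipartite ribbon graph with edges $1,\dots,m$,
whose black and white vertices are the cycles of $x$ and $y$. A \emph{belt} is a
triple of distinct edges $(i,j,k)$ such that
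\[
   x(i)=j,\qquad y(j)=k,\qquad y(k)=i,
\]
and such that the graph stays connected when $k$ is deleted. Given two dessins
with belts $(i,j,k)$ and $(i',j',k')$, form their disjoint union and replace $y$
by $\tilde y=(k\,k')\,y\,(k\,k')$. The permutation $yx$ maps
$x^{-1}(k)\mapsto i\mapsto k$, while $\tilde yx$ maps
$x^{-1}(k)\mapsto i'\mapsto k$. The same holds with primed and unprimed letters
exchanged, and nothing else changes. Hence
\[
   \tilde yx=(i\,i')\,yx\,(i\,i'),
\]
so all three cycle types are preserved. The new graph arises by exchanging the
white ends of $k$ and $k'$. It is therefore connected, and $(i,j,k')$ is a belt.
So the signatures of dessins with a belt are closed under union.

Here are sixteen dessins, with fixed points omitted. In the first fourteen,
$(1,2,3)$ is a belt.
\[
\begin{array}{l|c|l|l|l}
 \dd&m&x&y&yx\\ \hline
 (1^3)&3&(123)&(123)&(132)\\
 (2^2)&4&(12)(34)&(1423)&(1324)\\
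 (2^2,1)&4&(1234)&(123)&(1342)\\
 (2^2,1^2)&6&(1245)(36)&(123)(456)&(1346)(25)\\
 (2^3)&6&(1235)(46)&(1423)(56)&(1362)(45)\\
 (2^3,1^2)&7&(1245)(376)&(123)(4567)&(1346)(25)\\
 (2^3,1^4)&9&(1247)(3586)&(123)(456)(789)&(136)(2597)(48)\\
 (3,1^2)&5&(12435)&(123)(45)&(134)(25)\\
 (3,1^4)&6&(124)(365)&(123)(456)&(13425)\\
 (3^2)&5&(12)(34)&(14523)&(13524)\\
 (3^2,1)&5&(12345)&(123)&(13452)\\
 (3^2,1^2)&6&(12354)&(123)(456)&(13642)\\
 (4,1^3)&6&(124365)&(123)(456)&(134)(25)\\
 (4,1^4)&8&(124)(375)(68)&(123)(456)(78)&(138425)(67)\\ \hline
 (3,1^6)&9&(147)(259)(386)&(123)(456)(789)&(15726)(39)(48)\\
 (4,1^5)&9&(147)(26)(38)(59)&(123)(456)(789)&(157248)(396)
\end{array}
\]

We now go through the signatures.

\emph{Two entries.} For $\dd=(a,b)$, use Lemma~\ref{lem:pairs}(3) with $m=a+2$.

\emph{At least three entries, with $d_1\ge3$ and $d_2\ge2$.} Write
$(a,b,c)=(d_1,d_2,d_3)$. If $(a,b,c)=(3,3,1)$, then $\dd=(3^2,1^k)$ is a union of
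signatures from the table. In the other cases it suffices to produce $(a,b,c)$ by
a construction whose last step is a growth.

For $(3,2,2)$, start with the dessin $(2^2)$. Insert along an edge between
vertices of indices four and two, and grow the latter vertex by one. Otherwise
start with the dessin $(1^3)$, whose three vertices $u,v,w$ are pairwise
adjacent.
\begin{itemize}
\item If $c=1$ and $a>b$, insert $b-1$ times along $uv$ and grow $u$ by $a-b$.
\item If $c=1$ and $a=b\ge4$, insert $a-2$ times along $uv$. Then grow $u$ and
$v$ by one each, using two different new vertices.
\item If $c\ge2$, insert once along $uv$ and once along $uw$, and call the new
vertices $p$ and $p'$. If $a\ge4$, insert $c-2$ times along $vw$, grow $v$ by
$b-c$ using $p$ in case $b>c$, and grow $u$ by $a-3$ using $p'$. If $a=b=3$, grow
$v$ by one using $p$, and in case $c=3$ also grow $w$ by one using $p'$.
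\end{itemize}

\emph{The signatures $(2^j,1^k)$ with $j\ge2$.} Except for $(2^3,1)$, they are
unions of the first seven signatures of the table.

\emph{The signatures $(a,1^k)$ with $k\ge2$.} For $k=2$ and $a\ne2$, use the pair
of Lemma~\ref{lem:pairs}(2) with long cycles $3,3$ in degree $m=a+2$. For $a\ge5$
and $k\ge3$, start with the dessin $(3,1^2)$. Inserting along an edge between
vertices of indices five and two gives $(4,1^3)$. Then grow the first of these
vertices by $a-4$ and adjoin the missing ones. The remaining non-exceptional
signatures are $(1^6)$, $(3,1^k)$ with $4\le k\le6$, and $(4,1^k)$ with
$3\le k\le7$. Each of them is in the table or is the union of $(1^3)$ with one of
its first fourteen signatures.
\end{proof}

From now on, the \emph{weight} of a set of tuples in $S_m$ is its cardinality
divided by $m!$.

\begin{lemma}\label{lem:odd}
Let $a\ge3$ be odd, and write $n=a+2=2K+1$. Then
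\begin{align*}
 \ty&=\bigl((4,2^{K-2},1),\ (2^K,1),\ (n),\ (2,1^{n-2})\bigr),\\
 \ty'&=\bigl((4,2^{K-1}),\ (2^{K+1}),\ (n,1),\ (2,1^{n-1})\bigr)
\end{align*}
are types of signature $(a,2)$, and $\ell(\ty)>\ell(\ty')=1/(a+1)$.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula gives genus one, and the counts below show that the
covers exist. We apply~\eqref{eq:tails} to the zero $z$ of order $a$.

Suppose that a core bounds a disc containing $z$. The complement is a one-holed
torus $Y$. By the Gauss--Bonnet theorem the orders in $Y$ add up to two, so $Y$
contains no pole. Over the half with the corner $3$, every component contains $z$
or a pole. Hence $Y$ is a single component over the other half. As $\sigma_4$ is
a transposition, all components over the half with the corner $4$ are discs or
annuli. So $Y$ lies over a half with the corners $1,2$. Conversely, the boundary
of any one-holed torus over such a half bounds a disc containing $z$. It follows
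that
\[
   \ell=\frac2n-\frac{2B}{N}.
\]
Here $N$ is the weight of all transitive tuples. The number $B$ is the weight of
those for which $Y$ exists, each counted with the inverse degree of $\partial Y$.

We view $(\sigma_1,\sigma_2)$ as a bipartite ribbon graph, possibly disconnected.
Its weight is the inverse order of its automorphism group, and its faces are the
cycles of $\sigma_1\sigma_2$. To complete the tuple, we choose a transposition
that splits one face or joins two. The graph has one vertex of valence four, and
all other valences are at most two. If the component of this vertex has no leaf,
it is a figure eight with loops of $2l$ and $2l'$ edges, and there are two
possibilities.
\begin{itemize}
\item It is toroidal, with one face of degree $2l+2l'$. Each ordered pair
$(l,l')$ contributes the weight $1/4$. This is precisely the case in which $Y$
exists.
\item It is planar, with faces of degrees $l$, $l'$ and $l+l'$. Each ordered pair
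contributes the weight $1/2$.
\end{itemize}

For $\ty'$, the graph has $2K+2$ edges, no leaves, and one or three faces. If
there are three faces, one of them must have degree one. This leaves the
following cases.
\[
\begin{array}{l|c|c}
 \text{graph}&\text{weight}&\text{transpositions}\\ \hline
 \text{toroidal figure eight}&K/4&2K+2\\
 \text{planar figure eight with faces }1,\,K,\,K+1&1&K(K+1)\\
 \text{toroidal figure eight and a circle of two edges}&(K-1)/8&4K
\end{array}
\]
Hence $N=Kn$ and $B=K/4+(K-1)/4=(n-2)/4$. We obtain
\[
   \ell(\ty')=\frac2n-\frac{n-2}{n(n-1)}=\frac1{n-1}.
\]

For $\ty$, the graph has $n$ edges, one leaf of each colour, and two faces. If
$Y$ exists, the graph consists of a toroidal figure eight with $2j$ edges and a
path with $n-2j$ edges. There are then $2j(n-2j)$ transpositions, so
\[
   B=\sum_{j=2}^K\frac{j-1}4\,(n-2j)=\frac{n-2}{12}\binom K2 .
\]
For $N$ a lower bound suffices. Let $l,s\ge1$ with $l+s\le K$. At the vertex of
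valence four, take a loop with $2l$ edges and, on the same side of it, two paths
with $2s$ and $n-2l-2s$ edges. The two orders of the paths give two graphs of
weight one, with faces of degrees $l$ and $n-l$. Thus
\[
   N\ge\sum_{l,s}2l(n-l)>n\sum_{l,s}l=n\,\frac{K+1}3\binom K2 .
\]
Therefore $2B/N<\frac{n-2}{n(n+1)}$, and $\ell(\ty)>\ell(\ty')$.
\end{proof}

\begin{lemma}\label{lem:table}
The following types have the indicated mean exponents.
\[
\begin{array}{c|l|c|c}
 &\text{cycle types}&\dd&\ell\\ \hline
 \mathrm{(a)}&(3,1),\ (3,1),\ (3,1),\ (3,1)&(1^4)&8/15\\
 \mathrm{(b)}&(3,3),\ (3,3),\ (3,2,1),\ (2,1^4)&(1^5)&1/3\\
 \mathrm{(c)}&(4),\ (2,1^2),\ (3,1),\ (3,1)&(2,1^2)&5/12\\
 \mathrm{(d)}&(4,1),\ (3,2),\ (3,1^2),\ (3,1^2)&(2,1^3)&3/8\\
 \mathrm{(e)}&(5),\ (3,1^2),\ (3,1^2),\ (3,1^2)&(3,1^3)&8/25\\
 \mathrm{(f)}&(5,1),\ (3,3),\ (3,2,1),\ (2,1^4)&(3,1^3)&4/15
\end{array}
\]
\end{lemma}

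\begin{proof}
Let $N$ be the weight of all transitive tuples, and let $N_j(\rho)$ be the weight
of those for which $\sigma_1\sigma_j$ has cycle type $\rho$. By~\eqref{eq:ekz},
\[
   \ell=\kappa+\frac{Z}{6N},\qquad\text{where}\quad
   Z=\sum_{j=2}^4\sum_\rho N_j(\rho)\sum_i\frac1{\rho_i}.
\]
Without the condition of transitivity, the number of such tuples is the size of
the class $\rho$ times a product of two class multiplication coefficients of
$S_4$, $S_5$ or $S_6$. Intransitive tuples occur only in (a) and (b). In (a) they
lie in a subgroup of order three and have weight $1$. In (b) they have two orbits
of length three and weight $2/3$. Removing them gives the table below, in which
the cycle type $[\rho]$ has the coefficient $N_j(\rho)$.
\[
\begin{array}{c|c|l|c|c|c}
 &j&\sum_\rho N_j(\rho)\,[\rho]&N&Z&\kappa\\ \hline
 \mathrm{(a)}&2,3,4&2[1111]+5[31]+8[22]&15&68&-2/9\\ \hline
 \mathrm{(b)}&2&5[51]+3[33]+4[2211]&12&44&-5/18\\
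   &3,4&6[6]+6[321]&&&\\ \hline
 \mathrm{(c)}&2&4[31]+4[22]&8&94/3&-17/72\\
   &3,4&4[4]+4[211]&&&\\ \hline
 \mathrm{(d)}&2&14[311]+8[221]+10[5]&32&128&-7/24\\
   &3,4&2[2111]+16[41]+14[32]&&&\\ \hline
 \mathrm{(e)}&2,3,4&7[311]+8[221]+10[5]&25&103&-11/30\\ \hline
 \mathrm{(f)}&2&15[51]+8[42]+6[33]+8[2211]+3[3111]&40&152&-11/30\\
   &3&24[6]+16[321]&&&\\
   &4&12[6]+8[411]+20[321]&&&
\end{array}
\]
Substituting the last three columns gives the stated values of $\ell$.
\end{proof}

\end{document}
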